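\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem*{copymain}{Theorem~\ref{theo:main}}
\newtheorem*{copyexample}{Theorem~\ref{theo:example}}
\newtheorem*{copyspaces}{Lemma~\ref{lemma:spaces}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\0}{\varnothing}
\newcommand{\agr}{\mathsf{agr}}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

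\title{The Exponent in F\"uredi's Delta-System Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uredi proved in 1983 that every family $\F$ of $k$-element sets has a subfamily $\F'$ of size at least $\alpha_{k,m}|\F|$ in which all members have the same intersection pattern and every pairwise intersection is the kernel of a sunflower in $\F'$ with $m$ petals. For fixed $k$, his bounds place the optimal $\alpha_{k,m}$ between constant multiples of $m^{-2^k}$ and $m^{-k}$. We show that neither bound has the right order, and we determine the exponent up to a factor of $O(\log^2 k)$: when $m$ is large in terms of $k$,
\[
m^{-O(k^2)} \,\leq\, \alpha_{k,m} \,\leq\, m^{-\Omega(k^2/\log^2 k)}.
\]
In particular, the exponent $k$, which Janzer, Jin, Sudakov, and Wu recently obtained for a weaker form of the lemma, cannot be achieved for the lemma itself. Both of our bounds rely on a construction of subspaces whose sums have prescribed dimensions.
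\end{abstract}

\maketitle

\section{Introduction}

Throughout, families of sets are finite, $[k] \defeq \{1, \ldots, k\}$, and logarithms without a displayed base are taken to base $2$. An \textbf{$m$-sunflower} with \textbf{kernel} $K$ is a collection of $m$ distinct sets, any two of which meet exactly in $K$. The \textbf{delta-system method}, which goes back to Deza, Erd\H{o}s, and Frankl \cite{DEF78}, studies a set family through the kernels of its large sunflowers. Its central tool is a structural lemma of F\"uredi \cite{Fur83}. This lemma underlies the work of Frankl and F\"uredi on the Erd\H{o}s--S\'os problem \cite{FF85} and on Chv\'atal's simplex problem \cite{FF87}, as well as many results on Tur\'an numbers of hypergraphs; see the survey \cite{MV16} by Mubayi and Verstra\"ete.

A family of $k$-element sets is \textbf{$k$-partite} if its ground set splits into parts $V_1, \ldots, V_k$ that meet each member in exactly one vertex. We view the members of such a family as tuples $x = (x_1, \ldots, x_k)$ with $x_i \in V_i$. The \textbf{projection} of $x$ to $J \subseteq [k]$ is $x_J \defeq \{x_i : i \in J\}$, and the \textbf{agreement set} of $x$ and $y$ is $\agr(x,y) \defeq \{i : x_i = y_i\}$. For $m > k$, a $k$-partite family $\F'$ is \textbf{$m$-homogeneous} if it has the following two properties.
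\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The intersection of any two distinct members of $\F'$ is the kernel of an $m$-sunflower contained in $\F'$.
\item\label{H2} There is a family $\I$ of proper subsets of $[k]$, closed under pairwise intersections, such that $\{\agr(x,y) : y \in \F',\ y \neq x\} = \I$ for every $x \in \F'$.
\end{enumerate}
Let $\alpha_{k,m}$ be the largest $\alpha$ such that every family $\F$ of $k$-element sets has an $m$-homogeneous subfamily of size at least $\alpha|\F|$.

\begin{theo}[{F\"uredi \cite{Fur83}; see \cite[Theorem 1.5]{JJSW25}}]\label{theo:Furedi}
For all $m > k$, we have $\alpha_{k,m} \geq (2^k k m)^{-2^k}$.
\end{theo}

The complete $k$-partite family with parts of size $m-1$ contains no $m$-sunflower, whence $\alpha_{k,m} \leq (m-1)^{-k}$. For fixed $k$, we thus have
\begin{equation}\label{eq:old}
\Omega_k\big(m^{-2^k}\big) \,\leq\, \alpha_{k,m} \,\leq\, O_k\big(m^{-k}\big).
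\end{equation}
F\"uredi himself remarked on the distance between his two bounds. The question was taken up recently by Janzer, Jin, Sudakov, and Wu \cite{JJSW25}, who noted that the lemma had apparently not been improved since 1983. They showed that $\alpha_{k,m} \leq k!\, 2^{-\binom{k}{\lceil k/2 \rceil}}$ for $k \geq 3$, so a doubly exponential dependence on $k$ is necessary. That bound does not involve $m$, and it leaves \eqref{eq:old} unchanged. They also found the optimal dependence on $m$ for a weaker statement, in which the sunflowers may use sets outside the chosen subfamily:

\begin{theo}[{Janzer--Jin--Sudakov--Wu \cite[Theorem 1.7]{JJSW25}}]\label{theo:JJSW}
Every family $\F$ of $k$-element sets has a subfamily $\F'$ with $|\F'| \geq (25 \cdot 2^k k m)^{-k}|\F|$ such that the intersection of any two distinct members of $\F'$ is the kernel of an $m$-sunflower contained in $\F$.
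\end{theo}

As explained in \cite{JJSW25}, this is enough for many applications, whereas recursive embedding arguments, such as those for expansions of trees, make use of \ref{H1} and \ref{H2} themselves. Our main result keeps the full conclusion of Theorem~\ref{theo:Furedi} and lowers the exponent from $2^k$ to a quadratic function of $k$:

\begin{theo}[Main result: the delta-system lemma with a quadratic exponent]\label{theo:main}
For each $k \geq 1$, there is $c_k > 0$ such that for all $m > k$, every family $\F$ of $k$-element sets has an $m$-homogeneous subfamily $\F'$ with
\[
|\F'| \,\geq\, c_k\, m^{-(2k^2+2k+1)}\, |\F|.
\]
\end{theo}

The proof yields slightly more. If $K$ is the intersection of two distinct members of $\F'$, then no vertex outside $K$ lies in more than a $1/m$ fraction of the members of $\F'$ that contain $K$. A degree condition of this kind appears in the supersaturation variant of the delta-system method due to Jiang and Longbrake \cite{JL24}. The constant $c_k$ that we obtain is triply exponentially small, so Theorem~\ref{theo:main} improves on Theorem~\ref{theo:Furedi} only when $m$ is large in terms of $k$.

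In view of Theorem~\ref{theo:JJSW}, one might expect the true exponent to be $k$. Our second result shows that, on the contrary, the exponent in Theorem~\ref{theo:main} is optimal up to a factor of $O(\log^2 k)$, even if \ref{H2} is dropped:

\begin{theo}[A nearly quadratic exponent is necessary]\label{theo:example}
There is an absolute constant $c > 0$ such that for all sufficiently large $k$ and all $m \geq m_0(k)$, some nonempty family $\F$ of $k$-element sets has the following property. Every subfamily $\F' \subseteq \F$ that satisfies \ref{H1} has
\[
|\F'| \,\leq\, m^{-ck^2/\log^2 k}\, |\F|.
\]
\end{theo}

Together, the two theorems give $\alpha_{k,m} = m^{-k^{2+o(1)}}$ as $k \to \infty$, provided that $m$ is large in terms of $k$. We do not know whether the remaining factor of $\log^2 k$ can be removed.

We now describe how the proofs work. The obstacle to \ref{H1} is a set that lies in more than one, but fewer than $m$, members of the family. F\"uredi's argument deals with the projections to one set $J \subseteq [k]$ at a time. Each step costs a factor of order $m$ and may create new obstacles elsewhere, which is why the exponent $2^k$ appears. We instead take a single random subfamily, chosen so that all $2^k$ degrees of a typical member are close to integer powers of a number slightly larger than $m$. The subfamily is cut out by a random system of linear equations, and the next lemma lets us control the effect of this system on each degree separately. Given subspaces $U_1, \ldots, U_n$ of a vector space, we write $U_T \defeq \sum_{j \in T} U_j$. For positive integers $n$ and $R$, put
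\[
\beta(s) \,\defeq\, 4R \sum_{t=1}^n \min\{s,t\}, \qquad \text{so that} \qquad \beta(s) \,\leq\, \beta(n) \,=\, 2n(n+1)R.
\]

\begin{lemma}[Subspaces with prescribed dimensions]\label{lemma:spaces}
For all positive integers $n$ and $R$, there is a positive integer $u = u(n,R)$ such that the following holds. For every prime $q > 2n$ and every function $f \colon 2^{[n]} \to \{0, \ldots, R\}$ with $f(\0) = 0$, there exist subspaces $U_1, \ldots, U_n$ of a vector space over $\Fq$ satisfying
\[
\dim U_T \,=\, \big(\beta(|T|) - f(T)\big)\, u \qquad \text{for all } T \subseteq [n].
\]
\end{lemma}

The construction combines polynomial evaluation, as in Shamir's secret sharing scheme \cite{Sha79}, with an amortization device in which coordinates are indexed by all functions on $2^{[n]}$. That device was used by Potechin \cite{Pot17} for branching programs and by Applebaum and Arkis \cite{AA20} for secret sharing.

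Lemma~\ref{lemma:spaces} is also the source of the example in Theorem~\ref{theo:example}. With its help we build a family in which the entropies of the projections of any dense subfamily leave no gap in a certain range. The layout of this family, with one long chain of coordinates and many groups of logarithmic size, follows Csirmaz's lower bound for secret sharing \cite{Csi96}. We then pass to a sparse random subfamily and take a union bound over a small collection of containers, in the spirit of Balogh, Morris, and Samotij \cite{BMS15} and Saxton and Thomason \cite{ST15}. All the proofs are self-contained apart from standard facts about entropy, binomial tails, and primes.

We establish Lemma~\ref{lemma:spaces} in \S\ref{sec:spaces}. Theorem~\ref{theo:main} is derived from it in \S\ref{sec:main}, and Theorem~\ref{theo:example} in \S\ref{sec:example}. The last two sections can be read independently.

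\section{Subspaces with prescribed dimensions: Proof of Lemma~\ref{lemma:spaces}}\label{sec:spaces}

Fix $n$, $R$, $q$, and $f$ as in the lemma. Let $\Gamma$ be the additive group of all functions $\gamma \colon 2^{[n]} \to \mathbb{Z}/2R\mathbb{Z}$, and set $u \defeq |\Gamma|/(2R)$. Let $W$ be the vector space over $\Fq$ with basis $(e_\gamma)_{\gamma \in \Gamma}$. We define linear operators $\tau$ and $\sigma_T$, for $T \subseteq [n]$, by
\[
\tau e_\gamma \,\defeq\, e_{\gamma + f} \qquad \text{and} \qquad \sigma_T e_\gamma \,\defeq\, e_{\gamma^T}, \quad \text{where } \gamma^T(S) \defeq \gamma(S \mathbin{\triangle} T).
\]
The operators $\sigma_T$ are commuting involutions, and $\sigma_T = \prod_{j \in T} \sigma_{\{j\}}$. Let $W_0$ be the span of the vectors $e_\gamma$ with $\gamma(\0) \in \{0, \ldots, R-1\}$, and let $W_1$ be the span of the remaining basis vectors. Both spaces have dimension $|\Gamma|/2$.

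For $j \in [n]$, put $\alpha_j \defeq j\, \sigma_{\{j\}}$. Since $q > 2n$, each $\alpha_j$ is invertible. So is $\alpha_i - \alpha_j$ for $i \neq j$, because $(\alpha_i - \alpha_j)(\alpha_i + \alpha_j)$ is the nonzero scalar $i^2 - j^2$. For a polynomial $p(z) = \sum_d p_d z^d$ with coefficients in $W$, we write $p(\alpha_j) \defeq \sum_d \alpha_j^d p_d$. Polynomials whose coefficients are operators act on $W[z]$ by multiplication, and we let $\Pi_T(z) \defeq \prod_{j \in T}(z - \alpha_j)$.

\begin{claim}\label{claim:factor}
A polynomial $p \in W[z]$ satisfies $p(\alpha_j) = 0$ for all $j \in T$ if and only if $p = \Pi_T\, r$ for some $r \in W[z]$.
\end{claim}
\begin{proof}
As $z - \alpha_j$ divides $z^d - \alpha_j^d$, we can write $p = (z - \alpha_j) r + p(\alpha_j)$ with $r \in W[z]$. Moreover, the value of $(z - \alpha_j) r$ at $\alpha_i$ is $(\alpha_i - \alpha_j)\, r(\alpha_i)$. This value is zero for $i = j$, while for $i \neq j$ it is zero exactly when $r(\alpha_i) = 0$. The claim follows by induction on $|T|$.
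\end{proof}

With the claim in hand, we can prove the lemma, whose statement we recall.

\begin{copyspaces}
For all positive integers $n$ and $R$, there is a positive integer $u = u(n,R)$ such that the following holds. For every prime $q > 2n$ and every function $f \colon 2^{[n]} \to \{0, \ldots, R\}$ with $f(\0) = 0$, there exist subspaces $U_1, \ldots, U_n$ of a vector space over $\Fq$ satisfying $\dim U_T = (\beta(|T|) - f(T))\, u$ for all $T \subseteq [n]$.
\end{copyspaces}
\begin{proof}
For $t \in [n]$, let $Z_t$ be the space of all pairs $(p, p')$ of polynomials in $W[z]$ of degree at most $t$ such that
\begin{equation}\label{eq:ends}
p_0 \in W_0, \qquad p'_0 \in W_1, \qquad p'_t = \tau p_t.
\end{equation}
For $T \subseteq [n]$, let $Z_t(T)$ consist of those pairs in $Z_t$ with $p(\alpha_j) = p'(\alpha_j) = 0$ for all $j \in T$. By Claim~\ref{claim:factor}, these are the pairs $(\Pi_T r, \Pi_T r')$ that belong to $Z_t$. Write $s \defeq |T|$. The polynomial $\Pi_T$ is monic of degree $s$, and its constant term is a nonzero scalar multiple of $\sigma_T$. Thus $Z_t(T) = 0$ if $s > t$. If $s \leq t$, then $r$ and $r'$ have degree at most $t-s$, and \eqref{eq:ends} becomes
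\begin{equation}\label{eq:ends2}
r_0 \in \sigma_T W_0, \qquad r'_0 \in \sigma_T W_1, \qquad r'_{t-s} = \tau r_{t-s}.
\end{equation}

\medskip
\textbf{Case 1:} $s < t$.
\medskip

The three conditions in \eqref{eq:ends2} involve different coefficients. Their total codimension is $2|\Gamma|$, so $\dim Z_t(T) = 2(t-s)|\Gamma|$. Taking $T = \0$ shows that $\dim Z_t = 2t|\Gamma|$.

\medskip
\textbf{Case 2:} $s = t$.
\medskip

Here $r$ and $r'$ are constants, and $Z_t(T)$ is isomorphic to $\sigma_T W_0 \cap \tau^{-1}\sigma_T W_1$. This space is spanned by the vectors $e_\gamma$ such that
\[
\gamma(T) \in \{0, \ldots, R-1\} \qquad \text{and} \qquad \gamma(T) + f(T) \in \{R, \ldots, 2R-1\}.
\]
Exactly $f(T)$ values of $\gamma(T)$ meet both requirements. Hence $\dim Z_t(T) = f(T)\, u$.

\medskip

Since $|\Gamma| = 2Ru$, the codimension of $Z_t(T)$ in $Z_t$ equals $4Ru\min\{s,t\}$ when $s \neq t$, and $4Rut - f(T)u$ when $s = t$. Let $Z \defeq \bigoplus_{t=1}^n Z_t$, and let $U_j$ be the annihilator of $\bigoplus_t Z_t(\{j\})$ in the dual space of $Z$. Then $U_T$ is the annihilator of $\bigoplus_t Z_t(T)$. Adding up the codimensions gives $\dim U_T = (\beta(s) - f(T))\, u$.
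\end{proof}

\section{Finding a homogeneous subfamily: Proof of Theorem~\ref{theo:main}}\label{sec:main}

\subsection{Preliminaries}\label{subsec:parameters}

We shall use the following quantities, all of which depend only on $k$:
\[
\kappa \defeq 2k(k+1), \quad R_0 \defeq 2^{k+1}\kappa, \quad R \defeq R_0 + 2^{k+1}, \quad \delta \defeq (2^k R)^{-2^k}, \quad \eta \defeq 2^{-k-2}\delta.
\]
Note that $\kappa R = (\kappa+1)R_0$. Let $u = u(k,R)$ be given by Lemma~\ref{lemma:spaces}. Let $q$ be the least prime greater than $2k$ for which $L \defeq q^u$ satisfies
\begin{equation}\label{eq:L}
L \,>\, 2^{2k+1}/\eta \qquad \text{and} \qquad L^{R_0} \,\geq\, km.
\end{equation}
Bertrand's postulate gives $L^{R_0} = O_k(m)$, and therefore
\begin{equation}\label{eq:loss}
L^{\kappa R} \,=\, O_k\big(m^{\kappa+1}\big).
\end{equation}

In the next two subsections, $\Hh$ is a nonempty $k$-partite family with parts $V_1, \ldots, V_k$. For $x \in \Hh$ and $J \subseteq [k]$, we write $J^c \defeq [k] \setminus J$ and
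\[
d_x(J) \,\defeq\, |\{y \in \Hh \,:\, y_J = x_J\}|.
\]

\subsection{Separating the degrees}

We first choose subspaces that, after rescaling, move the degrees of many members of $\Hh$ far apart from one another.

\begin{lemma}\label{lemma:separate}
There exist subspaces $U_1, \ldots, U_k$ of a vector space over $\Fq$ with $|U_{[k]}| \leq L^{\kappa R}$, a subfamily $\Hh_1 \subseteq \Hh$ with $|\Hh_1| \geq \delta|\Hh|$, and a map assigning to each $J \subseteq [k]$ a superset $\overline{J} \subseteq [k]$, with the following property. Put
\[
\mu_x(J) \,\defeq\, d_x(J)/|U_{J^c}|.
\]
Then for all $x \in \Hh_1$ and all $J \subseteq S \subseteq [k]$ with $S \neq \overline{J}$:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{item:dominate} $\mu_x(S) \leq L^{-1}\mu_x(\overline{J})$;
\item\label{item:gap} if $J = \overline{J}$, then $\mu_x(S) \leq L^{-R_0-1}\mu_x(J)$.
\end{enumerate}
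\end{lemma}
\begin{proof}
Let $a_x(J) \defeq \lfloor \log_L d_x(J) \rfloor$. By the pigeonhole principle, there is $\Hh_0 \subseteq \Hh$ with $|\Hh_0| \geq R^{-2^k}|\Hh|$ such that, for each $J$, the residue of $a_x(J)$ modulo $R$ is the same for all $x \in \Hh_0$. Hence we can choose $f \colon 2^{[k]} \to \{0, \ldots, R-1\}$ so that
\begin{equation}\label{eq:residue}
b_x(J) \,\defeq\, a_x(J) - \beta(|J^c|) + f(J^c) \,\equiv\, -\sum_{i \in J^c} 2^i \pmod{R}
\end{equation}
for all $x \in \Hh_0$ and $J \subseteq [k]$. Since $a_x([k]) = 0$, we have $f(\0) = 0$. Apply Lemma~\ref{lemma:spaces} to $f$, with $n = k$. The resulting subspaces satisfy $|U_{[k]}| \leq L^{\beta(k)} = L^{\kappa R}$ and
\begin{equation}\label{eq:sandwich}
L^{b_x(J)} \,\leq\, \mu_x(J) \,<\, L^{b_x(J)+1}.
\end{equation}

The sums $\sum_{i \in J^c} 2^i$ are distinct even numbers between $0$ and $2^{k+1}-2$. As $R \geq 2^{k+1}$, it follows from \eqref{eq:residue} that for fixed $x \in \Hh_0$, any two of the integers $b_x(J)$ differ by at least $2$. In particular, each $J$ has a unique superset $\overline{J}$ at which $b_x$ is largest. There are at most $(2^k)^{2^k}$ possibilities for the map $J \mapsto \overline{J}$, so it is the same for all $x$ in some $\Hh_1 \subseteq \Hh_0$ with $|\Hh_1| \geq \delta|\Hh|$.

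Let $x \in \Hh_1$ and $J \subseteq S \neq \overline{J}$. Then $b_x(S) \leq b_x(\overline{J}) - 2$, and \eqref{eq:sandwich} gives \ref{item:dominate}. If $J = \overline{J}$, then $b_x(J) - b_x(S)$ is positive and congruent to $-\sum_{i \in S \setminus J} 2^i$ modulo $R$. It is therefore at least $R - (2^{k+1}-2) = R_0 + 2$, and \eqref{eq:sandwich} gives \ref{item:gap}.
\end{proof}

\subsection{A random linear system}

Next we find a subfamily whose degrees are governed by the numbers $\mu_x(J)$.

\begin{lemma}\label{lemma:random}
In the notation of Lemma~\ref{lemma:separate}, there is $\F' \subseteq \Hh_1$ with $|\F'| \geq (\delta/4)\, L^{-\kappa R}\, |\Hh|$ such that for all $x \in \F'$ and $J \subseteq [k]$:
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{item:few} at most $2^{k+1}\mu_x(J)$ members $y \in \F'$ have $\agr(x,y) = J$;
\item\label{item:many} at least $\eta\, \mu_x(J)$ members $y \in \F'$ have $\agr(x,y) \supseteq J$.
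\end{enumerate}
\end{lemma}
\begin{proof}
Independently for each $i \in [k]$ and each $v \in V_i$, pick a uniformly random label $\xi(v) \in U_i$. We say that $x \in \Hh$ \textbf{survives} if $\sum_{i=1}^k \xi(x_i) = 0$. For every $T \subseteq [k]$, the sum $\sum_{i \in T}\xi(x_i)$ is uniformly distributed in $U_T$. Thus $x$ survives with probability $p \defeq 1/|U_{[k]}| \geq L^{-\kappa R}$.

Fix labels of the vertices of $x$ for which $x$ survives, and let $y \in \Hh$ have $\agr(x,y) = J$. Then $y$ survives if and only if $\sum_{i \in J^c}\xi(y_i) = \sum_{i \in J^c}\xi(x_i)$, which happens with probability $1/|U_{J^c}|$. So the expected number of survivors $y$ with $\agr(x,y) = J$ is at most $\mu_x(J)$. Let $\Hh_2$ be the set of survivors $x \in \Hh_1$ for which this number is at most $2^{k+1}\mu_x(J)$ for every $J$. Markov's inequality and the union bound yield
\begin{equation}\label{eq:H2}
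\E\big[|\Hh_2|\big] \,\geq\, p\,|\Hh_1|/2 \,\geq\, \delta p\,|\Hh|/2.
\end{equation}

Starting from $\Hh_2$, repeat the following step for as long as possible: if, for some $J$ and some remaining $x$, fewer than $\eta\,\mu_x(J)$ remaining members contain $x_J$, then delete all of them. The resulting family $\F'$ satisfies \ref{item:few} and \ref{item:many}.

It remains to count the deleted members. The number $\mu_x(J)$ depends only on $x_J$, and each projection $x_J$ is used in at most one step. A projection can be used only if some survivor contains it, which requires $\sum_{i \in J}\xi(x_i) \in U_{J^c}$. The probability of the latter event is
\[
\frac{|U_J \cap U_{J^c}|}{|U_J|} \,=\, \frac{|U_{J^c}|}{|U_{[k]}|} \,=\, p\,|U_{J^c}|.
\]
Hence the expected number of members deleted on account of $x_J$ is at most $\eta p\, d_x(J)$. For fixed $J$, the degrees of the distinct projections add up to $|\Hh|$. In total, we expect to delete at most $2^k\eta p\,|\Hh| = \delta p\,|\Hh|/4$ members. Combining this with \eqref{eq:H2}, we get $\E[|\F'|] \geq \delta p\,|\Hh|/4$, and some choice of labels attains this bound.
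\end{proof}

\subsection{Checking homogeneity}

We finish by showing that the family given by Lemma~\ref{lemma:random} is $m$-homogeneous.

\begin{copymain}
For each $k \geq 1$, there is $c_k > 0$ such that for all $m > k$, every family $\F$ of $k$-element sets has an $m$-homogeneous subfamily $\F'$ with $|\F'| \geq c_k\, m^{-(2k^2+2k+1)}\,|\F|$.
\end{copymain}
\begin{proof}
We may assume that $\F \neq \0$. A random partition of the ground set into $k$ parts shows that $\F$ has a $k$-partite subfamily $\Hh$ with $|\Hh| \geq k!\,k^{-k}|\F|$. Let $\F'$ be obtained from $\Hh$ by Lemmas~\ref{lemma:separate} and \ref{lemma:random}. By \eqref{eq:loss}, it has the required size. Put
\[
\I \,\defeq\, \{J \subsetneq [k] \,:\, \overline{J} = J\},
\]
and let $\F'(K)$ denote the set of members of $\F'$ that contain $K$.

\medskip
\textbf{Step 1:} $\agr(x,y) \in \I$ for all distinct $x$, $y \in \F'$.
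\medskip

Let $J \defeq \agr(x,y)$. If $z \in \F'(x_J) \setminus \F'(x_{\overline{J}})$, then $\agr(x,z)$ is a superset of $J$ other than $\overline{J}$. Using Lemma~\ref{lemma:random}\ref{item:few}, Lemma~\ref{lemma:separate}\ref{item:dominate}, \eqref{eq:L}, and Lemma~\ref{lemma:random}\ref{item:many} in this order, we obtain
\[
|\F'(x_J) \setminus \F'(x_{\overline{J}})| \,\leq\, 2^{2k+1}L^{-1}\mu_x(\overline{J}) \,<\, \eta\,\mu_x(\overline{J}) \,\leq\, |\F'(x_{\overline{J}})|.
\]
So more than half of the members of $\F'(x_J)$ contain $x_{\overline{J}}$. Likewise, more than half of the members of $\F'(y_J) = \F'(x_J)$ contain $y_{\overline{J}}$. Some member contains both projections, so $x_{\overline{J}} = y_{\overline{J}}$. This forces $\overline{J} = J$.

\medskip
\textbf{Step 2:} For all $x \in \F'$ and $J \in \I$, some $m$-sunflower in $\F'$ has kernel $x_J$ and includes $x$.
\medskip

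Let $v \notin x_J$ be a vertex of some $y \in \F'(x_J)$. If $z \in \F'(x_J)$ contains $v$, then $\agr(y,z) \supsetneq J$. Applying Lemma~\ref{lemma:random} and Lemma~\ref{lemma:separate}\ref{item:gap} to $y$, and using \eqref{eq:L}, we get
\[
|\F'(x_J \cup \{v\})| \,\leq\, 2^{2k+1}L^{-R_0-1}\mu_y(J) \,\leq\, \frac{\eta\,\mu_y(J)}{km} \,\leq\, \frac{|\F'(x_J)|}{km}.
\]
Consequently, any set of fewer than $km$ vertices outside $x_J$ is avoided by some member of $\F'(x_J)$. We can therefore build the sunflower greedily, beginning with $x$.

\medskip

Steps 1 and 2 give \ref{H1}. They also show that, for every $x \in \F'$, the agreement sets of $x$ with the other members are exactly the sets in $\I$. Finally, let $J$, $J' \in \I$. As $\F' \neq \0$, we can choose $x$, $y \in \F'$ with $\agr(x,y) = J$. Since $m > k$, an $m$-sunflower with kernel $x_{J'}$ has a member $z$ such that $z \setminus x_{J'}$ is disjoint from $y$. Then $\agr(y,z) = J \cap J'$, so $J \cap J' \in \I$ by Step~1. This proves \ref{H2}.
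\end{proof}

\section{Families with no large homogeneous subfamily: Proof of Theorem~\ref{theo:example}}\label{sec:example}

\subsection{Preliminaries}\label{subsec:entropy}

Let $E$ be a finite-dimensional vector space over $\Fq$, let $u$ be a positive integer, and put $L \defeq q^u$. Let $X$ be a random linear functional on $E$, with an arbitrary distribution. For a subspace $P \subseteq E$, we denote by $H(P)$ the Shannon entropy, to base $L$, of the restriction of $X$ to $P$. The \textbf{deficiency} of $P$ and its conditional version are
\[
D(P) \,\defeq\, \frac{\dim P}{u} - H(P) \qquad \text{and} \qquad D(Y \mid P) \,\defeq\, D(P+Y) - D(P).
\]

\begin{lemma}\label{lemma:deficiency}
Let $P \subseteq P'$ and $Y$ be subspaces of $E$.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item\label{item:monotone} $0 \leq D(P) \leq D(P')$.
\item\label{item:condition} If $(P+Y) \cap P' = P$, then $D(Y \mid P) \leq D(Y \mid P')$.
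\end{enumerate}
\end{lemma}
\begin{proof}
A functional on $P$ has $q^{\dim P' - \dim P}$ extensions to $P'$, so $D(P) \leq D(P')$. Since $D(0) = 0$, this gives \ref{item:monotone}. Under the assumption of \ref{item:condition}, we have $\dim(P+Y) - \dim P = \dim(P'+Y) - \dim P'$. Also, $H(P'+Y) - H(P') \leq H(P+Y) - H(P)$, because conditioning does not increase entropy.
\end{proof}

We also need a matrix that agrees somewhere with every matrix of differences, even after half of its rows and columns are discarded.

\begin{lemma}\label{lemma:matrix}
Let $R \geq 10$ be an integer and let $\Ss$ be a finite set with $|\Ss| \geq R^3$. There is a function $\epsilon \colon \Ss \times \Ss \to \{0, \ldots, R\}$ with the following property. Suppose that $\Ss_1$, $\Ss_2 \subseteq \Ss$ have size at least $|\Ss|/2$, and that $a \colon \Ss_1 \to \{0, \ldots, R\}$ and $b \colon \Ss_2 \to \{0, \ldots, R\}$ satisfy $\max a \leq \min b$. Then $\epsilon(S,T) = b(T) - a(S)$ for some $S \in \Ss_1$ and $T \in \Ss_2$.
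\end{lemma}
\begin{proof}
Let $N \defeq |\Ss|$ and choose the values of $\epsilon$ independently and uniformly at random. There are at most $(R+2)^{2N}$ choices for $(\Ss_1, \Ss_2, a, b)$. For each of them, the conclusion fails with probability at most $\exp(-N^2/(4R+4))$. Since $N > 8(R+1)\ln(R+2)$, the union bound applies.
\end{proof}

\subsection{Subspaces whose entropies leave no gap}

The following lemma is the main step toward Theorem~\ref{theo:example}. As before, $E_J \defeq \sum_{j \in J} E_j$.

\begin{lemma}\label{lemma:nogap}
Let $k$ be sufficiently large, and set
\[
\ell \defeq \lceil 6\log k \rceil, \qquad g \defeq \lfloor k/(5\ell) \rfloor, \qquad w \defeq g^2/12, \qquad R \defeq k^2, \qquad \Theta \defeq 4k^5.
\]
There are positive integers $u$ and $d \geq \Theta u$, depending only on $k$, such that for every prime $q > 2k$, the space $E = \Fq^d$ is spanned by subspaces $E_1, \ldots, E_k$ with the following property. If a random functional on $E$ has $D(E) \leq w$, then for every $\lambda \in [\Theta - R,\, \Theta - R/2]$, there is $J \subseteq [k]$ with
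\[
|H(E_J) - \lambda| \,\leq\, 3/2.
\]
\end{lemma}
\begin{proof}
We split the argument into four steps.

\medskip
\textbf{Step 1:} The construction.
\medskip

Let $A \defeq [2\ell]$ and $B \defeq [g] \times [2\ell]$. For $j \in [g]$ and $T \subseteq [2\ell]$, put
\[
B_{j,T} \,\defeq\, \big([j-1] \times [2\ell]\big) \cup \big(\{j\} \times T\big).
\]
Let $\Ss$ be the family of all $\ell$-element subsets of $[2\ell]$. Since $|\Ss| \geq 2^\ell \geq R^3$, Lemma~\ref{lemma:matrix} provides a function $\epsilon$ on $\Ss \times \Ss$. Define $f$ on the subsets of the disjoint union $A \cup B$ by
\[
f(S \cup B_{j,T}) \,\defeq\, \epsilon(S,T) \qquad \text{for } S,\, T \in \Ss \text{ and } j \in [g],
\]
and let $f$ vanish on all other sets, including all subsets of $B$. Apply Lemma~\ref{lemma:spaces} to $f$, with $n = |A \cup B| = 2\ell(g+1) \leq k$. We obtain an integer $u$ and subspaces indexed by $A \cup B$. Let $U$ be their sum. Also, let $C \defeq C_0 \oplus \cdots \oplus C_{\ell-1}$, where $\dim C_s = 2^s u$.

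Take $g$ copies $U^i \oplus C^i$ of $U \oplus C$, for $i \in [g]$, and let $E$ be their direct sum. Its dimension depends only on $k$ and is at least $(2^\ell - 1)u \geq \Theta u$. For $B' \subseteq B$, write
\[
P(B') \,\defeq\, \bigoplus_{i=1}^g U^i_{B'}.
\]
The list $E_1, \ldots, E_k$ consists of the $5\ell g$ subspaces
\[
P(\{b\}) \ \ (b \in B), \qquad U^i_a \ \ (i \in [g],\ a \in A), \qquad C^i_s \ \ (i \in [g],\ 0 \leq s < \ell),
\]
together with $k - 5\ell g$ zero subspaces. These subspaces span $E$. From now on, we fix a random functional with $D(E) \leq w$ and a number $\lambda \in [\Theta - R,\, \Theta - R/2]$.

\medskip
\textbf{Step 2:} Choosing a pair $(i,j)$ that carries little deficiency.
\medskip

Let $B' \subseteq B'' \subseteq B$, and let $Y^i$ be a subspace of $U^i \oplus C^i$ for each $i \in [g]$. We claim that
\begin{align}
\sum_{i=1}^g D\big(Y^i \mid P(B')\big) \,&\leq\, D\big(Y^1 + \cdots + Y^g \mid P(B')\big), \label{eq:super}\\
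D\big(Y^i \mid P(B')\big) \,&\leq\, D\big(U^i_{B''} \mid P(B')\big) + D\big(Y^i \mid P(B'')\big). \label{eq:advance}
\end{align}
Every space involved is the direct sum of its parts in the $g$ copies, so intersections can be computed one copy at a time. In particular, $P(B') + Y^i$ meets $P(B') + Y^1 + \cdots + Y^{i-1}$ exactly in $P(B')$. Applying Lemma~\ref{lemma:deficiency}\ref{item:condition} and summing over $i$ gives \eqref{eq:super}. For \eqref{eq:advance}, let $I \defeq P(B') + U^i_{B''}$. By Lemma~\ref{lemma:deficiency}\ref{item:monotone},
\[
D\big(Y^i \mid P(B')\big) \,\leq\, D\big(U^i_{B''} \mid P(B')\big) + D(Y^i \mid I).
\]
Since $(I + Y^i) \cap P(B'') = I$, the last term is at most $D(Y^i \mid P(B''))$, as claimed.

We abbreviate $P_{j,T} \defeq P(B_{j,T})$ and $P_j \defeq P([j-1] \times [2\ell])$. Thus $P_1 = 0$, $P_{g+1} = P(B)$, and $P_j = P_{j,\0} \subseteq P_{j,T} \subseteq P_{j+1}$. For $i$, $j \in [g]$, $S \in \Ss$, and $T \subseteq [2\ell]$, define
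\begin{align*}
c_{ij}(T) \,&\defeq\, D\big(U^i_{[j] \times [2\ell]} \mid P_{j,T}\big),\\
r_{ij}(S) \,&\defeq\, D\big(U^i_S + C^i \mid P_{j+1}\big) - D\big(U^i_S + C^i \mid P_j\big) + c_{ij}(\0).
\end{align*}
Both quantities are nonnegative, the second by \eqref{eq:advance}. For each $T$, \eqref{eq:super} gives
\[
\sum_{i,j} c_{ij}(T) \,\leq\, \sum_{j=1}^g \big(D(P_{j+1}) - D(P_{j,T})\big) \,\leq\, D(P_{g+1}) \,\leq\, w.
\]
For each $S$, the first two terms of $r_{ij}(S)$ telescope in $j$. Using \eqref{eq:super} and the previous display with $T = \0$, we get
\[
\sum_{i,j} r_{ij}(S) \,\leq\, \sum_{i=1}^g D\big(U^i_S + C^i \mid P_{g+1}\big) + D(P_{g+1}) \,\leq\, D(E) \,\leq\, w.
\]
Hence there is a pair $(i,j)$, which we now fix, such that
\[
c_{ij}(\0) + \frac{1}{|\Ss|}\sum_{S \in \Ss} r_{ij}(S) + \frac{1}{|\Ss|}\sum_{T \in \Ss} c_{ij}(T) \,\leq\, \frac{3w}{g^2} \,=\, \frac{1}{4}.
\]
Let $\Ss_1$ and $\Ss_2$ be the subsets of $\Ss$ on which $r_{ij}$ and $c_{ij}$, respectively, are at most twice their averages over $\Ss$. Each has size at least $|\Ss|/2$, and
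\begin{equation}\label{eq:quiet}
c_{ij}(\0) \,\leq\, 1/4, \qquad r_{ij}(S) + c_{ij}(T) \,\leq\, 1/2 \quad \text{for all } S \in \Ss_1,\ T \in \Ss_2.
\end{equation}

\medskip
\textbf{Step 3:} Splitting the deficiency into a function of $S$ and a function of $T$.
\medskip

For $S$, $T \in \Ss$, the set $B_{j,T}$ has size $t \defeq (2j-1)\ell$. By the choice of $f$,
\[
\dim\big(P_{j,T} + U^i_S\big) \,=\, \big(h - \epsilon(S,T)\big)\,u, \qquad \text{where } h \defeq (g-1)\beta(t) + \beta(t+\ell).
\]
The integer $h$ satisfies $0 \leq h \leq g\beta(n) \leq \Theta < 2^\ell$. Using the binary expansion of $\Theta - h$, we find a sum $C'$ of some of the spaces $C^i_s$ with $\dim C' = (\Theta - h)u$. Put $Y_S \defeq U^i_S + C'$. Then $P_{j,T} + Y_S$ is of the form $E_J$, and
\begin{equation}\label{eq:entropy}
H(P_{j,T} + Y_S) \,=\, \Theta - \epsilon(S,T) - D(P_{j,T}) - D(Y_S \mid P_j) - \Delta(S,T),
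\end{equation}
where $\Delta(S,T) \defeq D(Y_S \mid P_{j,T}) - D(Y_S \mid P_j)$. We claim that
\begin{equation}\label{eq:error}
-c_{ij}(\0) \,\leq\, \Delta(S,T) \,\leq\, r_{ij}(S) + c_{ij}(T).
\end{equation}
For the lower bound, \eqref{eq:advance} and Lemma~\ref{lemma:deficiency}\ref{item:monotone} give $\Delta(S,T) \geq -D(U^i_{B_{j,T}} \mid P_j) \geq -c_{ij}(\0)$. For the upper bound, observe that $P_j + Y_S + C^i$ meets $P_{j,T} + Y_S$ exactly in $P_j + Y_S$. Lemma~\ref{lemma:deficiency}\ref{item:condition} then gives $D(C^i \mid P_j + Y_S) \leq D(C^i \mid P_{j,T} + Y_S)$, which rearranges to
\[
\Delta(S,T) \,\leq\, D\big(U^i_S + C^i \mid P_{j,T}\big) - D\big(U^i_S + C^i \mid P_j\big).
\]
By \eqref{eq:advance}, the first term on the right is at most $c_{ij}(T) + D(U^i_S + C^i \mid P_{j+1})$. This proves \eqref{eq:error}. Combining it with \eqref{eq:quiet}, we conclude that $|\Delta(S,T)| \leq 1/2$ for all $S \in \Ss_1$ and $T \in \Ss_2$.

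\medskip
\textbf{Step 4:} Finding the set $J$.
\medskip

For $S \in \Ss_1$, let $a(S)$ be an integer nearest to $D(Y_S \mid P_j)$. For $T \in \Ss_2$, let $b(T)$ be an integer nearest to $\Theta - \lambda - D(P_{j,T})$. All deficiencies lie in $[0,w]$, and $w \leq R/12$, so
\[
0 \,\leq\, a(S) \,\leq\, w + 1/2 \,\leq\, R/2 - w - 1/2 \,\leq\, b(T) \,\leq\, R.
\]
By Lemma~\ref{lemma:matrix}, there are $S \in \Ss_1$ and $T \in \Ss_2$ with $\epsilon(S,T) = b(T) - a(S)$. For this pair, \eqref{eq:entropy} becomes
\[
H(P_{j,T} + Y_S) - \lambda \,=\, \big(\Theta - \lambda - D(P_{j,T}) - b(T)\big) + \big(a(S) - D(Y_S \mid P_j)\big) - \Delta(S,T).
\]
Each of the three terms has absolute value at most $1/2$, which proves the lemma.
\end{proof}

\subsection{A sparse random subfamily}

To complete the proof, we show that a large subfamily of a sparse random family cannot satisfy \ref{H1} without producing a gap of the kind that Lemma~\ref{lemma:nogap} excludes.

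\begin{copyexample}
There is an absolute constant $c > 0$ such that for all sufficiently large $k$ and all $m \geq m_0(k)$, some nonempty family $\F$ of $k$-element sets has the following property. Every subfamily $\F' \subseteq \F$ that satisfies \ref{H1} has $|\F'| \leq m^{-ck^2/\log^2 k}\,|\F|$.
\end{copyexample}
\begin{proof}
We use the notation of Lemma~\ref{lemma:nogap}, with $k$ so large that $w \geq 7$. By Bertrand's postulate, there is a prime $q$ such that $L \defeq q^u$ satisfies
\[
L^5 \,\leq\, m \,\leq\, 2^{5u}L^5.
\]
We assume throughout that $m$, and hence $L$, is sufficiently large in terms of $k$.

Let $\G$ be the set of all linear functionals on $E$. Since $E_1, \ldots, E_k$ span $E$, we may identify $x \in \G$ with the tuple of its restrictions to these subspaces. This turns $\G$ into a $k$-partite family, whose $i$-th part is a separate copy of the dual space of $E_i$. The projection $x_J$ carries the same information as the restriction of $x$ to $E_J$. Note that $|\G| \geq L^{\Theta}$ and $\log|\G| = O_k(\log L)$.

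Put $\theta \defeq \Theta - R/2$, and let $\F$ contain each member of $\G$ independently with probability $p \defeq L^\theta/|\G|$. For an integer $M \geq L$, an \textbf{$M$-container} is a set of the form
\[
\{x \in \G \,:\, x_J \in \Lambda_J \text{ for all } J \in \J, \text{ and } x_J \notin \Lambda_J \text{ for all } J \in 2^{[k]} \setminus \J\},
\]
where $\J \subseteq 2^{[k]}$ and each $\Lambda_J$ is a set of at most $ML^{-1/3}$ projections to $J$. The number of $M$-containers is at most
\[
2^{2^k}\,(|\G|+1)^{2^k M L^{-1/3}} \,\leq\, e^{M/4}.
\]
If $\G' \subseteq \G$ has $p|\G'| \leq M/20$, then the Chernoff bound shows that $|\F \cap \G'| \geq M/2$ with probability at most $(e/10)^{M/2} \leq e^{-M/2}$. Summing over all containers and all $M \geq L$, we see that $\F$ can be chosen so that $L^\theta/2 \leq |\F| \leq 2L^\theta$ and, for all $M \geq L$,
\begin{equation}\label{eq:container}
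\text{every $M$-container $\G'$ with $|\F \cap \G'| \geq M/2$ satisfies $p|\G'| > M/20$.}
\end{equation}

Let $\F' \subseteq \F$ satisfy \ref{H1}. It is enough to prove that $|\F'| \leq L^{\theta-w+1}$. Indeed, this gives $|\F'|/|\F| \leq 2L^{1-w} \leq m^{-w/6}$, and $w = \Omega(k^2/\log^2 k)$. So suppose that $|\F'| > L^{\theta-w+1}$.

By \ref{H1}, a set that lies in two members of $\F'$ lies in at least $m$ of them. Classify each $x \in \F'$ by the collection of all $J$ for which $x_J$ lies in another member of $\F'$. Let $\F''$ be a largest class, let $\J$ be its collection, and put $M \defeq |\F''| \geq 2^{-2^k}|\F'|$. Then $M \geq L^{\theta - w} \geq L$. For $J \in \J$, the family $\F''$ has at most $|\F'|/m \leq 2^{2^k}ML^{-5}$ distinct projections to $J$. For $J \notin \J$, the members of $\F''$ have pairwise distinct projections to $J$.

Let $\G_0 \supseteq \F''$ consist of all $x \in \G$ such that, for each $J \in \J$, some member of $\F''$ contains $x_J$. Given $\G_r$, call a projection to a set $J \notin \J$ \textbf{heavy} if it lies in more than $L^{1/2}|\G_r|/M$ members of $\G_r$. Let $\G_{r+1}$ be obtained from $\G_r$ by deleting all members with a heavy projection. In each round there are at most $ML^{-1/2}$ heavy projections to any given $J$, and each of them lies in at most one member of $\F''$. Therefore, for all $r \leq \log|\G| + 1$, the set $\G_r$ is an $M$-container and includes at least $M/2$ members of $\F''$. In particular, these sets are nonempty, so there is $r \leq \log|\G|$ with $|\G_{r+1}| \geq |\G_r|/2$.

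Let $X$ be uniformly distributed on $\G_{r+1}$, and put $\mu \defeq \log_L M$. By \eqref{eq:container},
\[
D(E) \,=\, \log_L\frac{|\G|}{|\G_{r+1}|} \,\leq\, \log_L\frac{20L^\theta}{M} \,\leq\, w - 1 + \log_L\big(20 \cdot 2^{2^k}\big) \,\leq\, w.
\]
We now estimate $H(E_J)$ for an arbitrary $J \subseteq [k]$.

\medskip
\textbf{Case 1:} $J \in \J$.
\medskip

The projection $X_J$ takes at most $2^{2^k}ML^{-5}$ values, so $H(E_J) < \mu - 4$.

\medskip
\textbf{Case 2:} $J \notin \J$.
\medskip

No value of $X_J$ is heavy in $\G_r$, so each value has probability at most $2L^{1/2}/M$. Hence $H(E_J) > \mu - 1$.

\medskip

Thus $|H(E_J) - \lambda| > 3/2$ for every $J$, where $\lambda \defeq \mu - 5/2$. On the other hand, $\theta - w \leq \mu \leq \theta + 1$ and $w \leq R/12$, so $\lambda \in [\Theta - R,\, \Theta - R/2]$. This contradicts Lemma~\ref{lemma:nogap}.
\end{proof}

\begin{thebibliography}{JJSW25}

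\bibitem[AA20]{AA20} B. Applebaum and B. Arkis. \emph{On the power of amortization in secret sharing: $d$-uniform secret sharing and CDS with constant information rate}, ACM Trans. Comput. Theory \textbf{12} (2020).

\bibitem[BMS15]{BMS15} J. Balogh, R. Morris, and W. Samotij. \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem[Csi96]{Csi96} L. Csirmaz. \emph{The dealer's random bits in perfect secret sharing schemes}, Studia Sci. Math. Hungar. \textbf{32} (1996), 429--437.

\bibitem[DEF78]{DEF78} M. Deza, P. Erd\H{o}s, and P. Frankl. \emph{Intersection properties of systems of finite sets}, Proc. London Math. Soc. (3) \textbf{36} (1978), 369--384.

\bibitem[FF85]{FF85} P. Frankl and Z. F\"uredi. \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A \textbf{39} (1985), 160--176.

\bibitem[FF87]{FF87} P. Frankl and Z. F\"uredi. \emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A \textbf{45} (1987), 226--262.

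\bibitem[F\"ur83]{Fur83} Z. F\"uredi. \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. \textbf{47} (1983), 129--132.

\bibitem[JJSW25]{JJSW25} B. Janzer, Z. Jin, B. Sudakov, and K. Wu. \emph{Sunflowers and Ramsey problems for restricted intersections}, arXiv:2504.15264 (2025).

\bibitem[JL24]{JL24} T. Jiang and S. Longbrake. \emph{On the number of $H$-free hypergraphs}, preprint (2024).

\bibitem[MV16]{MV16} D. Mubayi and J. Verstra\"ete. \emph{A survey of Tur\'an problems for expansions}, in: Recent Trends in Combinatorics, Springer, 2016, 117--143.

\bibitem[Pot17]{Pot17} A. Potechin. \emph{A note on amortized branching program complexity}, in: 32nd Computational Complexity Conference, LIPIcs \textbf{79}, 2017.

\bibitem[ST15]{ST15} D. Saxton and A. Thomason. \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem[Sha79]{Sha79} A. Shamir. \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.

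\end{thebibliography}

\end{document}
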